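\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Conf}{\mathrm{Conf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Solenoids carry no complex Haar system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no solenoid carries a complex Haar system, and more generally that no suspension of a minimal homeomorphism of the Cantor set does. This establishes the complex analogue of Mairhuber's theorem for all compact groups. An arbitrary compact space with a complex Haar system is shown to become planar after collapsing an arbitrarily small neighborhood of any non-isolated point. We do not prove planarity without this collapse in general.
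\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the complex analogue of Mairhuber's theorem on spaces that are not locally connected. The problem is to decide on which compact spaces one can interpolate arbitrary complex data at $n$ arbitrary points, using one fixed $n$-dimensional space of continuous functions.

\begin{definition}
Let $X$ be a compact Hausdorff space and let $C(X)$ be the space of continuous functions $X\to\C$, with the supremum norm.
\begin{enumerate}[(i)]
\item A \emph{complex Haar system} on $X$ is a subspace $V\subset C(X)$ of finite dimension $n\geq 2$ whose non-zero elements have at most $n-1$ zeros each.
\item We call $X$ \emph{planar} if it embeds in $\C$.
\end{enumerate}
\end{definition}

For example, the polynomials of degree less than $n$ form a complex Haar system on any compact subset of $\C$ with at least $n$ points. For real-valued functions, Mairhuber \cite{Ma} and Curtis \cite{Cu} proved that a Haar system can only exist on a subset of the circle. McCullough and Wulbert \cite{MW} later treated non-compact spaces. The corresponding statement over $\C$ is the following.

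\begin{conjecture}[Complex Mairhuber conjecture]\label{conj}
A compact Hausdorff space that carries a complex Haar system is planar.
\end{conjecture}

Schoenberg and Yang \cite{SY} proved this for finite polyhedra in 1961. Henderson and Ummel \cite{HU} proved it for locally connected spaces in 1973, confirming a conjecture of Overdeck \cite{Ov}. A locally connected continuum that is not planar contains one of a short list of forbidden subspaces. This approach does not reach spaces like the solenoids, which are not planar \cite{Bi} although all of their proper non-degenerate subcontinua are arcs. Our main result treats such spaces.

If $T$ is a homeomorphism of a space $Z$, its \emph{suspension} is the quotient of $Z\times\R$ by the relation $(z,t+1)\sim(Tz,t)$. We call $T$ \emph{minimal} if all of its orbits are dense.

\begin{theorem}\label{main}
The suspension of a minimal homeomorphism of the Cantor set carries no complex Haar system, of any dimension.
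\end{theorem}

These suspensions include the Denjoy continua and all solenoids (we do not count the circle as a solenoid). Up to homeomorphism they are the one-dimensional compact metrizable minimal sets of flows, other than the circle \cite{AM}. We assume nothing about the functions beyond continuity.

Our second result holds for every compact space, but has a weaker conclusion than Conjecture \ref{conj}.

\begin{theorem}\label{collapse}
Suppose that $X$ carries a complex Haar system. Let $p\in X$ be a non-isolated point and let $U$ be a neighborhood of $p$. Then $p$ has a closed neighborhood $A\subset U$ such that $X/A$ is planar.
\end{theorem}

Together with an elementary reduction, the two theorems give the conjecture itself in the following cases.

\begin{corollary}\label{cor}
Conjecture \ref{conj} holds for all compact groups. It also holds if $X$ has an open subset homeomorphic to $(0,1)$, and if $\dim X\neq 1$.
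\end{corollary}

Theorem \ref{collapse} does not imply Theorem \ref{main}. Collapsing a flow box in a minimal suspension gives the one-point compactification of the product of a Cantor set and an open interval, and this space is planar. The proof of Theorem \ref{main} therefore needs a further ingredient. It is an estimate from Lagrange interpolation, which says that moving one zero of a function in $V$ has only a small effect near its other zeros.

\begin{remark}
We fall short of proving Conjecture \ref{conj} in full. By Proposition \ref{reduction}, what remains is a question about one-dimensional continua without cut points. For instance, our results do not decide it for tree-like continua or for hereditarily indecomposable continua.
\end{remark}

\subsection{Outline}
Section \ref{secproj} constructs injections into the sphere from complements of finite sets, and uses them to reduce to one-dimensional continua. Theorem \ref{main} is proved in Section \ref{secsusp}. In Section \ref{seccollapse} we study locally constant functions on unordered configuration spaces of a continuum, and deduce Theorem \ref{collapse} and Corollary \ref{cor}.

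\section{Projections from finite sets}\label{secproj}

The material in this section is elementary, and we claim no novelty for it. A \emph{continuum} is a compact connected metrizable space. We use standard facts from continuum theory \cite{Na}, dimension theory \cite{HW} and plane topology \cite{Mo}. In particular we use the Schoenflies theorem in the following form: any two parametrized arcs in $\C$, or in $S^2$, differ by an orientation-preserving homeomorphism of the ambient space.

Let $V$ be a complex Haar system of dimension $n$ on $X$. Evaluation at any $n$ distinct points is an isomorphism $V\to\C^n$. Hence $V$ restricts to a complex Haar system on every closed subset with at least $n$ points.

If $F\subset X$ has $n-2$ elements, the functions in $V$ that vanish on $F$ form a two-dimensional space. A basis $a,b$ of this space has no common zero outside $F$, so it defines a continuous map
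\[\pi_F=[a:b]\colon X\setminus F\longrightarrow \C P^1=S^2.\]
This map is injective. Indeed, if $\pi_F(x)=\pi_F(y)$ with $x\neq y$, then a non-zero combination of $a$ and $b$ vanishes on the $n$ points of $F\cup\{x,y\}$.

\begin{lemma}\label{proper}
A closed subset $Y\subset X$ whose complement has at least $n-1$ points is planar. The space $X$ is metrizable and has dimension at most $2$.
\end{lemma}

\begin{proof}
Take $F\subset X\setminus Y$. Then $\pi_F$ embeds $Y$ in $S^2$, and $\pi_F(Y)$ omits the image of a further point of $X\setminus Y$. If $X$ is infinite, choose two disjoint open sets with at least $n-1$ points each. Their complements are planar closed sets that cover $X$, which gives the second statement.
\end{proof}

\begin{proposition}\label{reduction}
Suppose that $X$ carries a complex Haar system and is not planar. Then $X$ is the disjoint union of finitely many isolated points and a non-planar one-dimensional continuum without cut points.
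\end{proposition}

\begin{proof}
By Lemma \ref{proper}, $X$ has fewer than $n-1$ isolated points and is not the disjoint union of two infinite closed sets. Let $K$ be the set of non-isolated points. It is open and closed, and all of its non-empty open subsets are infinite. So $K$ is a continuum. It is not planar, but all of its proper closed subsets are.

Suppose that $\dim K=2$. By the sum theorem, some proper closed subset has dimension $2$. Its image in the plane then has interior points, so $K$ contains a copy of the closed unit disk. Write $D_s$ for the open subdisk of radius $s$. Every point of $K$ has a planar neighborhood, so $D_1$ is open in $K$ by invariance of domain.

The set $K\setminus\overline D_{1/2}$ is connected. Otherwise one part of a separation would miss the annulus $D_1\setminus\overline D_{1/2}$, and would be open and closed in $K$. Embed $K\setminus D_{1/2}$ in $S^2$. The image of $K\setminus\overline D_{1/2}$ lies on one side of the image of the circle $\partial D_{1/2}$, and we can map $D_{1/2}$ homeomorphically to the other side. Thus $K$ embeds in $S^2$. As it is not planar, it is homeomorphic to $S^2$. This contradicts the theorem of Schoenberg and Yang for polyhedra \cite{SY}. Hence $\dim K=1$.

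Suppose that $p$ is a cut point. Then $K=K_1\cup K_2$ for non-degenerate continua with $K_1\cap K_2=\{p\}$. Choose a non-degenerate proper subcontinuum $L\subset K_2$ containing $p$, and embed $K_1\cup L$ in $\C$. Cover $L\setminus\{p\}$ by closed disks that meet $L$ and miss $K_1$, that are locally finite in $\C\setminus\{p\}$, and whose diameters tend to zero. Their union with $\{p\}$ is a continuum which is locally connected away from $p$. A continuum cannot fail to be locally connected at just one point, so it is arcwise connected.

There is therefore an arc that meets $K_1$ only in its endpoint $p$. Move this arc to $[0,\infty]\subset S^2$, with $p$ going to $0$, and take a square root. This embeds $K_1$ in the union of $\{0\}$ and the open upper half-plane. Doing the same for $K_2$ with the lower half-plane embeds $K$ in $\C$, a contradiction.
\end{proof}

\section{The proof for suspensions}\label{secsusp}

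Throughout this section $T$ is a minimal homeomorphism of the Cantor set $Z$, and $X$ is its suspension. The image of a line $\{z\}\times\R$ is called a \emph{leaf}. Each leaf is a dense injective image of $\R$. Fix a $T$-invariant Borel probability measure $\mu$ on $Z$. By minimality, it has no atoms and is positive on non-empty open sets. We suppose that $V$ is a complex Haar system of dimension $r+1$ on $X$, and derive a contradiction.

The argument has three steps. Consider a function in $V$ with $r$ zeros. Near each zero, the projection from the other zeros places the local pieces of leaves in a linear order, and we call the measure of the pieces below the zero its rank. Next we show that the sum of the $r$ ranks is locally constant. Raising the zeros in these orders must therefore force pieces of leaves to cross them. Finally we show that the crossing pieces pass much closer to the zeros than the distance the zeros were moved. Repeating this concentrates a fixed amount of measure on finitely many leaves.

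We start with mean winding numbers, following Schwartzman \cite{Sc}. Let $v\in C(X)$ have all of its zeros on finitely many leaves. For all but countably many $z\in Z$, let $2\pi\theta_v(z)$ be the increase of the argument of $v$ along $\{z\}\times[0,1]$. When $\theta_v$ is bounded, put
\[\Lambda(v)=\int_Z\theta_v\,d\mu.\]
Multiplying $v$ by a non-zero constant does not change $\Lambda(v)$.

\begin{lemma}\label{homotopy}
Let $(v_s)_{0\leq s\leq 1}$ be a path in $C(X)$, and suppose that all zeros of all the $v_s$ lie on a fixed finite set of leaves. If $\theta_{v_0}$ and $\theta_{v_1}$ are bounded, then $\Lambda(v_0)=\Lambda(v_1)$.
\end{lemma}

\begin{proof}
For $z$ outside a countable invariant set, the function $(s,t)\mapsto v_s(z,t)$ has no zero on $[0,1]^2$. Let $2\pi\beta(z)$ be the increase of its argument along the side $t=0$. Then $\beta$ is measurable and
\[\theta_{v_1}-\theta_{v_0}=\beta\circ T-\beta.\]
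Let $\beta_k=\max(-k,\min(k,\beta))$. The functions $\beta_k\circ T-\beta_k$ have integral zero, and are dominated by the bounded function $|\beta\circ T-\beta|$. Now let $k\to\infty$.
\end{proof}

We now set up local coordinates. Choose distinct points $z_1,\dots,z_r\in Z$, and put $p_i=(z_i,\frac12)$ and $P=(p_1,\dots,p_r)$. Let $e\in V$ be a non-zero function vanishing at the $p_i$, and let $E\subset V$ be a complement to $\C e$. Evaluation at $P$ is an isomorphism $E\to\C^r$. Take boxes
\[B_i=Z_i\times I,\qquad I=[\tfrac12-\tau,\tfrac12+\tau]\subset(0,1),\]
where the $Z_i$ are disjoint open and closed neighborhoods of the $z_i$. The arcs $\{z\}\times I$ are called \emph{strands}. We write $z(x)$ for the first coordinate of $x\in B_i$.

If the boxes are small, evaluation at any $G=(x_1,\dots,x_r)\in\prod B_i$ is still an isomorphism $E\to\C^r$. Let $u_{G,1},\dots,u_{G,r}\in E$ be the basis with $u_{G,j}(x_i)=\delta_{ij}$. It depends continuously on $G$, so we can take the boxes small enough that for all such $G$,
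\begin{equation}\label{small}
|u_{G,i}-1|\leq\frac12\quad\text{and}\quad |u_{G,j}|\leq\frac1{4r}\quad(j\neq i)\qquad\text{on }B_i.
\end{equation}
Let $M$ be an upper bound for $\sum_j\|u_{G,j}\|$. Let $v_G$ be the unique element of $e+E$ that vanishes on $G$. It has no other zeros, we have $v_P=e$, and
\begin{equation}\label{lagrange}
v_G=v-\sum_j v(x_j)\,u_{G,j}\qquad\text{for every }v\in e+E.
\end{equation}
From now on $I$ is fixed, but we will shrink the sets $Z_i$ further.

Choose $\eta>0$ such that $|e|>2\eta$ at both ends of each strand $\{z_i\}\times I$. Shrink $Z_i$ so that $|e(z,t)-e(z_i,t)|<\eta$ for $z\in Z_i$ and $t\in\partial I$. Put
\[\cV=\{v\in e+E:\ \|v-e\|<\eta\}.\]
On each end of each box, the values of all the functions in the convex set $\cV$ lie in one disk that misses $0$. Choose a branch of the logarithm on each of these $2r$ disks.

For $v\in\cV$ define $\tilde v\in C(X)$ as follows. Outside the boxes it equals $v$. On each strand it is the exponential of the affine function that interpolates the values of $\log v$ at the two ends. If $z\in Z_i$ and $v$ has no zero on $\{z\}\times I$, then $v/\tilde v$ restricts to a loop in $\C^*$ on this strand. Let $w_i(v,z)$ be its winding number. It is a locally constant function of $(v,z)$ on its domain of definition. Changing a branch of the logarithm adds an integer constant to it.

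\begin{lemma}\label{order}
After shrinking the $Z_i$ and adjusting the branches, there is a closed interval $I'\subset I$ centered at $\frac12$ with the following property. Let $G=(x_1,\dots,x_r)$ lie in $N=\prod(Z_i\times I')$. Then $v_G\in\cV$, and for each $i$ there is a linear order $<_{G,i}$ on $Z_i$ such that:
\begin{enumerate}[(i)]
\item the order does not depend on $x_i$;
\item $w_i(v_G,z)=1$ if $z<_{G,i}z(x_i)$, and $w_i(v_G,z)=0$ if $z>_{G,i}z(x_i)$;
\item for every $z'\in Z_i$, the sets $\{z<_{G,i}z'\}$ and $\{z>_{G,i}z'\}$ are open.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity, $v_G\in\cV$ once $N$ is small. Fix $i$, and let $G^*$ be obtained from $G$ by replacing $x_i$ with $p_i$. The functions $v_{G^*}$ and $u_{G^*,i}$ are independent and vanish on $F=\{x_j:j\neq i\}$. So
\[g_G=v_{G^*}/u_{G^*,i}\colon B_i\longrightarrow\C\]
is a restriction of $\pi_F$, and hence an embedding. It varies continuously with $G$ and does not depend on $x_i$. The uniqueness of $v_G$ gives
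\begin{equation}\label{factor}
v_G=u_{G^*,i}\cdot\bigl(g_G-g_G(x_i)\bigr)\qquad\text{on }B_i.
\end{equation}

Let $\ell\colon I\to[-4,4]$ be the increasing affine bijection. Choose an orientation-preserving homeomorphism $H$ of $\C$ with $Hg_P(z_i,t)=\ell(t)$, and put $\gamma_{G,z}(t)=Hg_G(z,t)$. Shrink $N$ so that $|\ell|\leq\frac14$ on $I'$, and so that $|\gamma_{G,z}-\ell|\leq\frac14$ on $I$ for all $G\in N$ and $z\in Z_i$. The point $\alpha_G=Hg_G(x_i)$ then satisfies $|\alpha_G|\leq\frac12$.

Consider the subarc of $\gamma_{G,z}$ from its last point with real part $-2$ to the next point with real part $2$. It is a crosscut of the square $Q=[-2,2]^2$ from the left side to the right side. The rest of $\gamma_{G,z}$ lies in the half-planes $|\mathrm{Re}|\geq\frac32$. In particular, $\alpha_G$ lies on the crosscut belonging to $z(x_i)$. For fixed $G$ the crosscuts are pairwise disjoint, so they are linearly ordered from bottom to top. This defines $<_{G,i}$, and (i) holds.

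Close up $\gamma_{G,z}$ by the polygonal path $\kappa_{G,z}$ that runs from its final point through $(4,3)$ and $(-4,3)$ to its initial point. Let $z\neq z(x_i)$. In $\C\setminus\{\alpha_G\}$, the resulting loop is homotopic to the positively oriented boundary of the part of $Q$ above the crosscut. So its winding number $\sigma(G,z)$ about $\alpha_G$ is $1$ if $z<_{G,i}z(x_i)$, and is $0$ otherwise.

Applying $H^{-1}$ does not change winding numbers. By \eqref{factor}, the number $2\pi\bigl(w_i(v_G,z)-\sigma(G,z)\bigr)$ is therefore a signed sum of three increases of argument: that of $u_{G^*,i}$ along the strand, that of $\tilde v_G$ along the strand, and that of the path $H^{-1}\kappa_{G,z}-g_G(x_i)$. All three are defined and continuous on the whole of $N\times Z_i$, including where $z=z(x_i)$. So $w_i-\sigma$ extends to a continuous function on $N\times Z_i$. It takes integer values on a dense set, and is thus locally constant. We shrink to make it constant and change a branch to make it zero. This proves (ii).

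For (iii), use (i) to assume that $x_i=(z',\frac12)$. The claim then follows from (ii), because $w_i(v_G,\cdot)$ is locally constant on $Z_i\setminus\{z'\}$. All three properties survive further shrinking, so we can arrange them for every $i$.
\end{proof}

For $G\in N$, define the ranks and their sum by
\[\rho_i(G)=\mu\{z\in Z_i:\ z<_{G,i}z(x_i)\}=\int_{Z_i}w_i(v_G,z)\,d\mu(z),\qquad R(G)=\sum_i\rho_i(G).\]
The next lemma is where the recurrence of the leaves is used.

\begin{lemma}\label{constant}
The function $R$ is constant on a neighborhood $N'\subset N$ of $P$.
\end{lemma}

\begin{proof}
The function $\tilde v_G$ has no zeros and depends continuously on $G$. So for $G$ in a small open neighborhood $N'$ of $P$, the segment from $\tilde v_G$ to $\tilde v_P$ consists of functions without zeros. Lemma \ref{homotopy} gives $\Lambda(\tilde v_G)=\Lambda(\tilde v_P)$. The difference $\theta_{v_G}-\theta_{\tilde v_G}$ equals $w_i(v_G,\cdot)$ on $Z_i$ and vanishes outside $\bigcup Z_i$. Hence $\theta_{v_G}$ is bounded, and
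\[\Lambda(v_G)=\Lambda(\tilde v_P)+R(G)\qquad(G\in N').\]

Fix one leaf, and suppose that all the points of $G,G'\in N'$ lie on it. Any two $r$-element subsets of $\R$ are joined by a path of $r$-element subsets. So there is a path $\{y_1(s),\dots,y_r(s)\}$ in the leaf that joins the underlying sets of $G$ and $G'$. Let $f\colon X\to\C^{r+1}$ be given by a basis of $V$. The functions
\[x\longmapsto\det\bigl(f(y_1(s)),\dots,f(y_r(s)),f(x)\bigr)\]
vanish only on the leaf. They form a path from a non-zero multiple of $v_G$ to a non-zero multiple of $v_{G'}$. By Lemma \ref{homotopy}, $R(G)=R(G')$.

The leaf is dense, so it remains to check that $R$ is continuous. If $G_k\to G$, then $w_i(v_{G_k},z)\to w_i(v_G,z)$ for each $z\neq z(x_i)$. As $\mu$ has no atoms, dominated convergence gives $R(G_k)\to R(G)$.
\end{proof}

For $G\in N$ and $\delta>0$, put
\[S_i(G,\delta)=\Bigl\{z\in Z_i:\ z>_{G,i}z(x_i),\ \min_{t\in I}|v_G(z,t)|\leq\delta\Bigr\},\qquad b(G,\delta)=\sum_i\mu\bigl(S_i(G,\delta)\bigr).\]
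By Lemma \ref{order}(iii), the set $S_i(G,\delta)\cup\{z(x_i)\}$ is compact and has a largest element. On the corresponding strand choose a point $x_i'$ with $|v_G(x_i')|\leq\delta$. We call $G'=(x_1',\dots,x_r')\in\prod B_i$ a \emph{$\delta$-successor} of $G$. By \eqref{lagrange},
\begin{equation}\label{drift}
\|v_{G'}-v_G\|\leq M\delta.
\end{equation}

\begin{lemma}\label{halving}
Let $G'$ be a $\delta$-successor of $G$, and suppose that both lie in $N'$. Then $b(G',\delta/2)\geq b(G,\delta)$.
\end{lemma}

\begin{proof}
Fix $i$, and let $G_i\in N$ be obtained from $G$ by replacing only $x_i$ with $x_i'$. The orders $<_{G,i}$ and $<_{G_i,i}$ agree, so the choice of $x_i'$ gives
\begin{equation}\label{up}
\rho_i(G_i)\geq\rho_i(G)+\mu\bigl(S_i(G,\delta)\bigr).
\end{equation}

We now compare $G_i$ with $G'$. Put $d=v_{G'}-v_{G_i}\in E$, and note that $d(x_i')=0$. By \eqref{lagrange} we have $v_{G_i}=v_G-v_G(x_i')u_{G_i,i}$. So for $j\neq i$, the estimate \eqref{small} gives
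\[|d(x_j')|=|v_{G_i}(x_j')|\leq\delta+\frac{\delta}{4r}\leq2\delta.\]
Since $d=\sum_{j\neq i}d(x_j')u_{G',j}$, a second use of \eqref{small} shows that $|d|\leq\delta/2$ on $B_i$.

Suppose that $z\neq z(x_i')$ satisfies $w_i(v_{G_i},z)=1$ and $w_i(v_{G'},z)=0$. The segment between these two functions lies in $\cV$. As the winding number changes along it, some $v_{G'}-sd$ with $0\leq s\leq1$ vanishes at a point $y$ of the strand $\{z\}\times I$. Then $|v_{G'}(y)|\leq\delta/2$, so $z\in S_i(G',\delta/2)$. This shows that
\begin{equation}\label{down}
\rho_i(G')\geq\rho_i(G_i)-\mu\bigl(S_i(G',\delta/2)\bigr).
\end{equation}
Combining \eqref{up} with \eqref{down} and summing over $i$, we get
\[R(G')-R(G)\geq b(G,\delta)-b(G',\delta/2).\]
The left side is zero by Lemma \ref{constant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The only zero of $e$ on the compact set $B_i$ is $p_i$. So we can choose $\delta_0>0$ such that $N'$ contains every $(x_1,\dots,x_r)\in\prod B_i$ with $|e(x_i)|\leq(2M+1)\delta_0$ for all $i$.

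The set of $z\in Z_1$ with $|e(z,\frac12)|<\delta_0$ is open and non-empty, so it has positive measure. Hence its part above $z_1$ or its part below $z_1$ has positive measure. In the second case, reverse all the orders and replace each $w_i$ by $1-w_i$. This replaces $R$ by $\sum\mu(Z_i)-R$, so it preserves the conclusions of Lemmas \ref{order} and \ref{constant}, and the proof of Lemma \ref{halving} is unchanged. We may thus assume that $b(P,\delta_0)>0$.

Put $\delta_k=2^{-k}\delta_0$ and $G^0=P$. Given $G^k\in N'$, let $G^{k+1}$ be a $\delta_k$-successor. By \eqref{drift} we have $\|v_{G^k}-e\|\leq2M\delta_0$. So $|e|\leq(2M+1)\delta_0$ at the points of $G^{k+1}$, and $G^{k+1}\in N'$. The sequence is therefore defined for all $k$, and Lemma \ref{halving} gives
\begin{equation}\label{positive}
b(G^k,\delta_k)\geq b(P,\delta_0)>0.
\end{equation}

Pass to a subsequence along which $G^k$ converges to some $G=(x_1,\dots,x_r)\in N$. Let $O$ be an open neighborhood of $z(x_i)$ in $Z_i$. The function $|v_G|$ has a positive lower bound on $(Z_i\setminus O)\times I$, and $v_{G^k}\to v_G$ uniformly. So $S_i(G^k,\delta_k)\subset O$ for all large $k$ in the subsequence. As $\mu$ has no atoms, we can take $\mu(O)$ as small as we like. Hence $b(G^k,\delta_k)\to0$ along the subsequence, contradicting \eqref{positive}.
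\end{proof}

\section{The proof of planarity after a collapse}\label{seccollapse}

A projection from $n-2$ points near $p$ embeds the complement of a neighborhood of $p$ in $S^2$. To prove Theorem \ref{collapse}, we show that it sends all the remaining points near $p$ into a single complementary domain of the image.

Write $\Conf_m(O)\subset O^m/\mathfrak S_m$ for the space of $m$-element subsets of a space $O$. The following lemma says that a locally constant function on this space cannot jump when points collide. We use the boundary bumping theorem \cite[Chapter V]{Na}: every component of a proper closed subset of a continuum meets the boundary of that subset. The first step of the proof is an argument familiar from Eilenberg's work on ordered spaces \cite{Ei2}.

\begin{lemma}\label{conf}
Let $O$ be an open subset of a non-degenerate continuum $K$, and let $\phi$ be a locally constant function on $\Conf_m(O)$, where $m\geq1$.
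\begin{enumerate}[(i)]
\item If $L\subset O$ is a continuum and $S\in\Conf_{m-1}(O)$, then $\phi(S\cup\{x\})$ is the same for all $x\in L\setminus S$.
\item Each $p\in O$ has a neighborhood $O'$ such that $\phi$ is constant on $\Conf_m(O')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that if $L$ is a continuum, then every locally constant function $\psi$ on $\Conf_2(L)$ is constant. By symmetry, it is enough to show that $\psi(a,\cdot)$ is constant for each $a\in L$. If it is not, write $L\setminus\{a\}=L_1\sqcup L_2$, where $L_1$ is a level set and both parts are non-empty and open. The sets $L_1\cup\{a\}$ and $L_2\cup\{a\}$ are connected. For $x\in L_1$ and $y\in L_2$, this gives $\psi(x,a)=\psi(x,y)=\psi(a,y)$, a contradiction.

For (i), it suffices to show that $x\mapsto\phi(S\cup\{x\})$ extends to a locally constant function on $O$. So let $s\in S$, and put
\[\psi(x,y)=\phi\bigl((S\setminus\{s\})\cup\{x,y\}\bigr).\]
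Let $B\subset O$ be a small closed ball about $s$, different from $K$ and containing no other point of $S$. Let $L_s$ be the component of $s$ in $B$. It is non-degenerate, and $\psi$ takes a single value $c$ on $\Conf_2(L_s)$.

Suppose that $x_k\to s$ with $x_k\neq s$ and $\psi(s,x_k)\neq c$. The component $L_k$ of $x_k$ in $B$ is then different from $L_s$, so it misses $s$. It contains a point $y_k\in\partial B$, and $\psi(s,y_k)=\psi(s,x_k)$. After passing to a subsequence, $y_k\to y\neq s$ and the $L_k$ converge in the Hausdorff metric to a continuum in $B$ containing $s$ and $y$. Thus $y\in L_s$, and $\psi(s,y_k)=\psi(s,y)=c$ for large $k$. This contradiction proves (i).

For (ii), let $B\subset O$ be a small closed ball about $p$, different from $K$, and let $L_p$ be the component of $p$ in $B$. By (i), $\phi$ takes a single value $c$ on $\Conf_m(L_p)$. Suppose that sets $G_k=\{x_{k,1},\dots,x_{k,m}\}$ shrink to $p$ and that $\phi(G_k)\neq c$. Let $L_{k,i}$ be the component of $x_{k,i}$ in $B$. After passing to a subsequence, it converges to a continuum $L_i'$ that contains $p$ and meets $\partial B$. In particular $L_i'\subset L_p$.

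Choose distinct points $y_i\in L_i'\setminus\{p\}$, and points $y_{k,i}\in L_{k,i}$ converging to them. For large $k$, the $2m$ points $x_{k,i}$ and $y_{k,i}$ are distinct. Using (i) to replace one point at a time, we obtain
\[\phi(G_k)=\phi(\{y_{k,1},\dots,y_{k,m}\})=\phi(\{y_1,\dots,y_m\})=c\]
for large $k$. This is again a contradiction.
\end{proof}

We also need the separation criterion of Borsuk and Eilenberg \cite{Ei1}. Let $Y\subset S^2$ be compact and let $\alpha\neq\beta$ be points outside $Y$. Then $\alpha$ and $\beta$ lie in the same component of $S^2\setminus Y$ if and only if a M\"obius transformation with zero $\alpha$ and pole $\beta$ restricts to a null-homotopic map $Y\to\C^*$.

\begin{proof}[Proof of Theorem \ref{collapse}]
If $X\subset\C$, let $A$ be the intersection of $X$ with a small closed disk about $p$. Collapsing a closed disk in $\C$ gives a space homeomorphic to $\C$, so $X/A$ is planar. By Proposition \ref{reduction}, we may therefore assume that $X$ is a one-dimensional continuum. We may also assume that $U$ is open and that $Y=X\setminus U$ is non-empty.

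Let $n$ be the dimension of the Haar system. For $G\in\Conf_{n-1}(U)$, let $v_G$ be a non-zero element of the system that vanishes on $G$. It is unique up to a scalar and has no zero on $Y$. Let $\phi(G)$ be the homotopy class of $v_G\colon Y\to\C^*$. Locally $v_G$ can be chosen continuously in $G$, so $\phi$ is locally constant.

By Lemma \ref{conf}(ii), $\phi$ is constant on $\Conf_{n-1}(O')$ for some neighborhood $O'\subset U$ of $p$. Since $\dim X=1$, there is an open neighborhood $W$ of $p$ such that $\overline W\subset O'$ and $\partial W$ is zero-dimensional.

Choose $F\subset W$ with $n-2$ elements, and let $h$ be the restriction of $\pi_F$ to $X\setminus W$. It is an embedding. For distinct $x,x'\in\partial W$, the quotient $v_{F\cup\{x\}}/v_{F\cup\{x'\}}$ is null-homotopic on $Y$. It is also the composite of $h$ with a M\"obius transformation having zero $h(x)$ and pole $h(x')$. By the separation criterion, $h(\partial W)$ lies in a single component $\Omega$ of $S^2\setminus h(Y)$.

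As $h(\partial W)$ is compact and zero-dimensional, it is covered by finitely many disjoint closed polygonal disks in $\Omega$. Joining these by thin bands gives one closed disk $D\subset\Omega$ that contains $h(\partial W)$. Put
\[A=\overline W\cup h^{-1}(D).\]
This is a closed neighborhood of $p$ contained in $U$. Map $X$ to $S^2/D\cong S^2$ by using $h$ on $X\setminus W$ and sending $\overline W$ to the point $D/D$. The map is continuous and induces an embedding of $X/A$. It is not onto, because the one-dimensional set $h(X\setminus W)$ cannot contain $S^2\setminus D$. So $X/A$ is planar.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The case $\dim X\neq1$ is contained in Proposition \ref{reduction}.

Suppose that $U\subset X$ is open and homeomorphic to $(0,1)$. Take $A\subset U$ as in Theorem \ref{collapse}, and let $a$ and $b$ be its least and greatest points. The image of $X\setminus(a,b)$ in the planar space $X/A$ is obtained from $X\setminus(a,b)$ by identifying $a$ with $b$. It is therefore homeomorphic to $X$.

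Finally, suppose that $X$ is a compact group that carries a complex Haar system and is not planar. It is infinite, so it has no isolated points. By Proposition \ref{reduction} it is connected, metrizable and one-dimensional. Such a group is an inverse limit of circles under covering homomorphisms \cite{HM}. As $X$ is not a circle, it is a solenoid. A solenoid is the suspension of translation by a topological generator of an infinite procyclic group, and this translation is a minimal homeomorphism of a Cantor set. This contradicts Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{MW85}

\bibitem[AM88]{AM} J.~M. Aarts and M.~Martens, \emph{Flows on one-dimensional spaces}, Fund. Math. \textbf{131} (1988), 53--67.

\bibitem[Bi60]{Bi} R.~H. Bing, \emph{A simple closed curve is the only homogeneous bounded plane continuum that contains an arc}, Canad. J. Math. \textbf{12} (1960), 209--230.

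\bibitem[Cu59]{Cu} P.~C. Curtis, Jr., \emph{$n$-parameter families and best approximation}, Pacific J. Math. \textbf{9} (1959), 1013--1027.

\bibitem[Ei36]{Ei1} S.~Eilenberg, \emph{Transformations continues en circonf\'erence et la topologie du plan}, Fund. Math. \textbf{26} (1936), 61--112.

\bibitem[Ei41]{Ei2} S.~Eilenberg, \emph{Ordered topological spaces}, Amer. J. Math. \textbf{63} (1941), 39--45.

\bibitem[HM98]{HM} K.~H. Hofmann and S.~A. Morris, \emph{The structure of compact groups}, de Gruyter, 1998.

\bibitem[HU73]{HU} G.~W. Henderson and B.~R. Ummel, \emph{The nonexistence of complex Haar systems on nonplanar locally connected spaces}, Proc. Amer. Math. Soc. \textbf{39} (1973), no.~3.

\bibitem[HW41]{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem[Ma56]{Ma} J.~C. Mairhuber, \emph{On Haar's theorem concerning Chebychev approximation problems having unique solutions}, Proc. Amer. Math. Soc. \textbf{7} (1956), 609--615.

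\bibitem[Mo77]{Mo} E.~E. Moise, \emph{Geometric topology in dimensions 2 and 3}, Springer, 1977.

\bibitem[MW85]{MW} S.~McCullough and D.~Wulbert, \emph{The topological spaces that support Haar systems}, Proc. Amer. Math. Soc. \textbf{94} (1985), 687--692.

\bibitem[Na92]{Na} S.~B. Nadler, Jr., \emph{Continuum theory: an introduction}, Marcel Dekker, 1992.

\bibitem[Ov71]{Ov} J.~M. Overdeck, \emph{On the nonexistence of complex Haar systems}, Bull. Amer. Math. Soc. \textbf{77} (1971), 737--740.

\bibitem[Sc57]{Sc} S.~Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. (2) \textbf{66} (1957), 270--284.

\bibitem[SY61]{SY} I.~J. Schoenberg and C.~T. Yang, \emph{On the unicity of solutions of problems of best approximation}, Ann. Mat. Pura Appl. (4) \textbf{54} (1961), 1--12.

\end{thebibliography}

\end{document}
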